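\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Resonances of every order in the dissipative spin--orbit problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solutions of type $(p,q)$, that is, with $\theta(t+2\pi q)=\theta(t)+2\pi p$, of the spin--orbit equation with tidal friction
\[
\theta''+\eta(\theta'-\nu)+\frac{\varepsilon}{r(t)^{3}}\sin(\theta-2f(t))=0 .
\]
The available existence theory concerns $q=1$ and $q=2$. For every nonzero rational $p/q\neq\nu$ and all but finitely many eccentricities, we prove that the friction which destroys the resonance is asymptotic to a positive multiple of $\varepsilon^{q}$. Below this threshold there are exactly two resonant motions, one of which is an attractor. Moreover, for every eccentricity in $\mathopen{]}0,1\mathclose{[}$, each resonance survives weak friction for all but finitely many $\varepsilon>0$. The main step is to show that the Melnikov coefficient of order $q$ is not identically zero. We continue it to an entire function of the orbital angular momentum and find a path to infinity along which its tree expansion is dominated by stars.
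\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper is about the resonant solutions of the equation
\begin{equation}\label{main}
\theta''+\eta(\theta'-\nu)+\frac{\varepsilon}{r(t)^{3}}\sin(\theta-2f(t))=0,
\end{equation}
where $r(t)$ and $f(t)$ are the radius and the true anomaly of a Keplerian motion with period $2\pi$, semi-major axis $1$ and eccentricity $e\in\mathopen{]}0,1\mathclose{[}$. This is the standard model for the rotation of a triaxial satellite about an axis normal to its orbit (see \cite{CeCh,GoPe}). The angle $\theta/2$ gives the direction of the longest axis of the body, and $\varepsilon>0$ measures its equatorial oblateness. The constants $\eta\geq0$ and $\nu\in\mathbb{R}$ describe the averaged tidal torque. In the physical model $\nu$ is a function of $e$; here it is arbitrary.

Given coprime integers $p$ and $q\geq1$, we say that a solution is \textit{of type $(p,q)$} if
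\[
\theta(t+2\pi q)=\theta(t)+2\pi p,\quad\text{for all $t\in\mathbb{R}$.}
\]
The body then makes on average $p/(2q)$ turns per revolution. The Moon corresponds to $(2,1)$ and Mercury to $(3,1)$. We do not distinguish $\theta$ from its translates $\theta(\cdot+2\pi j)+2\pi l$, with $j,l\in\mathbb{Z}$.

For $\eta=0$, solutions of every type are found by minimizing the action. With friction this is no longer so: averaging \eqref{main} along a solution of type $(p,q)$ gives
\begin{equation}\label{mean}
\eta\Bigl(\nu-\frac{p}{q}\Bigr)=\frac{\varepsilon}{2\pi q}\int_{0}^{2\pi q}\frac{\sin(\theta(t)-2f(t))}{r(t)^{3}}\,dt,
\end{equation}
so that the mean gravitational torque has to balance the tidal one. Two questions arise. Can every resonance withstand a positive amount of friction? If so, how much?

The closest earlier work is by Biasco and Chierchia \cite{BiCh}. By a Lyapunov--Schmidt reduction they obtained explicit existence conditions for the spin rates with denominator $1$, $2$ or $4$, which in our notation means $q=1$ or $q=2$. The resonances observed in the Solar System, all with $q=1$, are treated for physical values of the parameters in \cite{AnBiCh}, and the synchronous one is studied further in \cite{MiOr}. A Melnikov theory to arbitrary order was developed by Gentile, Bartuccelli and Deane \cite{GeBaDe} (see also \cite{BaDeGe}). It describes the threshold once the first nonzero Melnikov function is known.

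A count of harmonics, going back to Arnold \cite{Ar}, shows that the first term which can be nonzero has order $\varepsilon^{q}$. The obstacle is its coefficient $M_{p,q}(e)$. This is a $(q-1)$-fold series of products of Hansen coefficients, which have both signs. Cancellations do occur: $M_{0,1}$ vanishes identically, and $M_{2,1}$ is well known to vanish near $e=0.68$. As far as we know, neither $M_{p,q}\not\equiv0$ nor the existence of the resonance has been established for general $q$.

Our first result answers both questions for all rotating resonances.

\begin{theorem}\label{th1}
Let $p\neq0$ and $q\geq1$ be coprime. The function $M_{p,q}$, defined in \eqref{defM}, has only finitely many zeros in $\mathopen{]}0,1\mathclose{[}$. Suppose that $M_{p,q}(e)\neq0$ and $\nu\neq p/q$, and set
\begin{equation}\label{etastar}
\eta^{*}(\varepsilon):=\frac{|M_{p,q}(e)|}{2^{q-1}|\nu-p/q|}\,\varepsilon^{q}.
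\end{equation}
Then, for every $\delta\in\mathopen{]}0,1\mathclose{[}$ there exists $\varepsilon_{0}>0$ such that, for $0<\varepsilon<\varepsilon_{0}$:
\begin{itemize}
\item[$(i)$] if $0<\eta\leq(1-\delta)\eta^{*}(\varepsilon)$, equation \eqref{main} has exactly two solutions of type $(p,q)$, one asymptotically stable and one unstable;
\item[$(ii)$] if $\eta\geq(1+\delta)\eta^{*}(\varepsilon)$, it has none.
\end{itemize}
\end{theorem}

The new part is the first assertion; the rest follows from it along the lines of \cite{BiCh,GeBaDe}. We do not try to control signs. Instead, we show that, up to an elementary factor, $M_{p,q}$ is an entire function of the angular momentum $b=\sqrt{1-e^{2}}$, and we let $b$ tend to infinity in the complex plane. The coefficient is a sum of $q$-fold integrals indexed by trees. Each variable concentrates at one of two points, corresponding to the two complex collisions of the Keplerian motion, and these are separated by a complex time of order $|b|$. Along a suitable path the dominant terms have one vertex at one collision, joined to $q-1$ leaves at the other. All these terms are equal, so they cannot cancel.

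The second result covers every eccentricity, includes $p=0$, and does not require $\varepsilon$ to be small.

\begin{theorem}\label{th2}
Let $e\in\mathopen{]}0,1\mathclose{[}$ and let $p$ and $q\geq1$ be coprime. There is a finite set $\mathcal{D}$ such that, for every $\varepsilon\in\mathopen{]}0,+\infty\mathclose{[}\setminus\mathcal{D}$ and every $\nu\in\mathbb{R}$, equation \eqref{main} has a solution of type $(p,q)$ for all sufficiently small $\eta>0$.
\end{theorem}

Here we adapt an analytic continuation argument introduced for twist maps by Arnaud, Massetti and Sorrentino \cite{ArMaSo} (see also \cite{FiSo}). The input specific to \eqref{main} is an estimate of the action for $\varepsilon\to+\infty$. As a by-product we obtain arbitrarily many coexisting attractors, with prescribed spin rates.

\begin{corollary}\label{cor}
Let $e\in\mathopen{]}0,1\mathclose{[}$, $\nu\in\mathbb{R}$, and let $S\subseteq\mathbb{Q}\setminus\{\nu\}$ be finite. For every sufficiently small $\varepsilon>0$ there exists $\eta_{0}>0$ such that, for $0<\eta<\eta_{0}$, equation \eqref{main} has an asymptotically stable solution of type $(p,q)$ for each $p/q\in S$.
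\end{corollary}

The paper is organized as follows. Section~\ref{s2} reduces the problem to a scalar equation. In Section~\ref{s3} we compute its leading term and derive the threshold. The zeros of $M_{p,q}$ are the subject of Section~\ref{s4}, which completes the proof of Theorem~\ref{th1}. Theorem~\ref{th2} and Corollary~\ref{cor} are proved in Section~\ref{s5}. Two appendices contain the tree formula and a stability criterion.

\subsection{Basic facts and notation}

In terms of the eccentric anomaly $E$, the Keplerian motion is given by
\begin{equation}\label{kepler}
t=E-e\sin E,\qquad r=1-e\cos E,\qquad r\exp(if)=\cos E-e+i\sqrt{1-e^{2}}\,\sin E .
\end{equation}
Thus $dt=r\,dE$, $f(0)=0$ and $f(t+2\pi)=f(t)+2\pi$. On $\mathopen{[}0,\pi\mathclose{]}$ the radius increases strictly from $1-e$ to $1+e$.

The pair $(p,q)$ is fixed throughout, and we set
\[
\omega:=\frac{p}{q},\qquad T:=2\pi q,\qquad \lambda:=\exp(2\pi i\omega).
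\]
Notice that $\lambda$ is a primitive $q$-th root of unity. We also put
\[
w(t):=\frac{\exp(-2if(t))}{r(t)^{3}},\qquad g(t):=w(t)\exp(i\omega t),\qquad F(t,\theta):=\operatorname{Im}\bigl(w(t)\exp(i\theta)\bigr),
\]
so that the nonlinear term in \eqref{main} is $\varepsilon F(t,\theta)$. The mean over $\mathopen{[}0,T\mathclose{]}$ is denoted by $\langle\cdot\rangle$. A function $\phi$ has \textit{multiplier} $\mu$ if $\phi(\cdot+2\pi)=\mu\phi$; for instance, $g$ has multiplier $\lambda$. If $\mu\neq1$, such a function has exactly one primitive with multiplier $\mu$, namely
\begin{equation}\label{primitive}
t\mapsto\frac{1}{\mu-1}\int_{t}^{t+2\pi}\phi .
\end{equation}

\section{Abstract setting}\label{s2}

Let $X$ be the Banach space of real continuous $T$-periodic functions with zero mean. Every solution of type $(p,q)$ can be written uniquely as
\begin{equation}\label{split}
\theta(t)=\xi+\omega t+u(t),\qquad \xi\in\mathbb{R},\quad u\in X.
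\end{equation}
Equation \eqref{main} is then equivalent to the pair of equations
\begin{gather}
u''+\eta u'+\varepsilon F(t,\theta)=\varepsilon\langle F(\cdot,\theta)\rangle,\label{range}\\
\varepsilon\langle F(\cdot,\theta)\rangle=\eta(\nu-\omega).\label{bif}
\end{gather}

\begin{lemma}\label{LS}
There exists $\rho>0$ such that, for $\xi\in\mathbb{R}$ and $|\varepsilon|,|\eta|\leq\rho$, equation \eqref{range} has a unique solution $u=u(\cdot\,;\xi,\varepsilon,\eta)\in X$. It is real-analytic in the parameters and vanishes for $\varepsilon=0$. The function
\[
B(\xi,\varepsilon,\eta):=\varepsilon\bigl\langle F(t,\xi+\omega t+u(t;\xi,\varepsilon,\eta))\bigr\rangle
\]
is real-analytic and $2\pi/q$-periodic in $\xi$, and $B(\cdot,\varepsilon,0)$ has zero mean. The solutions of type $(p,q)$, up to translates, correspond bijectively to the roots modulo $2\pi/q$ of
\begin{equation}\label{reduced}
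B(\xi,\varepsilon,\eta)=\eta(\nu-\omega).
\end{equation}
\end{lemma}

\begin{proof}
For $\eta$ near $0$, the operator $u\mapsto u''+\eta u'$ has a bounded inverse on $X$, analytic in $\eta$. Since $F$ is globally Lipschitz continuous in $\theta$, for $\varepsilon$ small \eqref{range} is a fixed point problem for a contraction of the whole space $X$. Analyticity follows from the implicit function theorem.

By uniqueness, $u$ is $2\pi$-periodic in $\xi$ and $u(t+2\pi;\xi)=u(t;\xi+2\pi\omega)$. As $2\pi$ and $2\pi\omega$ generate the group $(2\pi/q)\mathbb{Z}$, we obtain the periodicity of $B$ and the last assertion.

Finally, for $\eta=0$ consider the periodic function
\[
W(\xi):=\bigl\langle\tfrac12(u')^{2}+\varepsilon\operatorname{Re}(w\exp(i\theta))\bigr\rangle .
\]
Integrating by parts and using \eqref{range} and $\langle\partial_{\xi}u\rangle=0$, we find
\begin{equation}\label{W}
W'(\xi)=-\bigl\langle(u''+\varepsilon F)\,\partial_{\xi}u\bigr\rangle-\varepsilon\langle F\rangle=-B(\xi,\varepsilon,0).
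\end{equation}
Hence $B(\cdot,\varepsilon,0)$ has zero mean.
\end{proof}

\section{Resonant solutions for small $\varepsilon$: existence and non-existence}\label{s3}

We first define the Melnikov coefficient. Given a sequence $U_{1},U_{2},\ldots$, let $Y_{0}=1,Y_{1},Y_{2},\ldots$ be defined by the formal identity
\begin{equation}\label{defY}
\exp\Bigl(\sum_{k\geq1}z^{k}U_{k}\Bigr)=\sum_{k\geq0}z^{k}Y_{k}.
\end{equation}
Thus $Y_{k}$ is a polynomial in $U_{1},\ldots,U_{k}$. For $1\leq k\leq q-1$, we define recursively $U_{k}(t)$ as the unique function with multiplier $\lambda^{k}$ such that
\begin{equation}\label{defU}
U_{k}''=-g\,Y_{k-1}.
\end{equation}
This is possible by \eqref{primitive}, because the right-hand side has multiplier $\lambda^{k}\neq1$. The function $gY_{q-1}$ is $2\pi$-periodic, and we set
\begin{equation}\label{defM}
M_{p,q}(e):=\frac{1}{2\pi}\int_{0}^{2\pi}g(t)Y_{q-1}(t)\,dt .
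\end{equation}
For example, if $w(t)=\sum_{m}X_{m}(e)\exp(-imt)$ is the expansion in Hansen coefficients, then
\[
M_{p,1}=X_{p},\qquad M_{p,2}=\sum_{m\in\mathbb{Z}}\frac{X_{m}X_{p-m}}{(p/2-m)^{2}}.
\]
Up to normalization, these are the quantities which appear in \cite{BiCh}.

\begin{theorem}\label{th3}
If $M_{p,q}(e)\neq0$ and $\nu\neq\omega$, then for every $\delta\in\mathopen{]}0,1\mathclose{[}$ the conclusions $(i)$ and $(ii)$ of Theorem~\ref{th1} hold for all sufficiently small $\varepsilon>0$.
\end{theorem}

\subsection{Technical lemmas}

The first lemma identifies the leading term of $B$.

\begin{lemma}\label{lead}
As $\varepsilon\to0$, it holds that
\[
B(\xi,\varepsilon,\eta)=2^{1-q}\varepsilon^{q}\operatorname{Im}\bigl(M_{p,q}(e)\exp(iq\xi)\bigr)+O(|\varepsilon|^{q+1})+O(|\varepsilon\eta|),
\]
in the $\mathcal{C}^{1}$-norm with respect to $\xi$, uniformly for $|\eta|\leq\rho$.
\end{lemma}

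\begin{proof}
Since $B(\xi,0,\eta)=0$, we have $B(\xi,\varepsilon,\eta)-B(\xi,\varepsilon,0)=O(|\varepsilon\eta|)$. So let $\eta=0$, and expand $u=\sum_{k\geq1}\varepsilon^{k}u_{k}$ and $B=\sum_{k\geq1}\varepsilon^{k}B_{k}$. Along \eqref{split} we have
\begin{equation}\label{Fexp}
\varepsilon F=\frac{1}{i}\bigl(z\,g\exp(iu)-\bar z\,\bar g\exp(-iu)\bigr),\qquad z:=\frac{\varepsilon\exp(i\xi)}{2}.
\end{equation}
By induction, $u_{k}$ and $B_{k}$ are trigonometric polynomials in $\xi$ of degree at most $k$. As $B_{k}$ is $2\pi/q$-periodic with zero mean, $B_{k}=0$ for $k<q$, and $B_{q}$ contains only the harmonics $\pm q$.

Let $z^{k}\tilde U_{k}$ be the harmonic of order $k$ of $i\varepsilon^{k}u_{k}$. The second term of \eqref{Fexp} does not contribute to the harmonic $k$ at order $\varepsilon^{k}$. Therefore, with $\tilde Y_{k}$ given by \eqref{defY},
\[
\tilde U_{k}''=-g\tilde Y_{k-1}+\langle g\tilde Y_{k-1}\rangle,\qquad\langle\tilde U_{k}\rangle=0 .
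\]
A function with multiplier $\lambda^{k}\neq1$ is $T$-periodic with zero mean. Hence, inductively, $\tilde U_{k}=U_{k}$ for $k<q$. The harmonic of order $q$ of $\varepsilon^{q}B_{q}$ is then $z^{q}M_{p,q}/i$, and the conclusion follows because $B_{q}$ is real.
\end{proof}

The second lemma reads stability off the reduced equation.

\begin{lemma}\label{stab}
Let $\varepsilon>0$ be sufficiently small and $0<\eta\leq\rho$. The solution corresponding to a root $\xi$ of \eqref{reduced} is asymptotically stable if $\partial_{\xi}B(\xi,\varepsilon,\eta)>0$, and unstable if $\partial_{\xi}B(\xi,\varepsilon,\eta)<0$.
\end{lemma}

\begin{proof}
The function $\phi:=1+\partial_{\xi}u$ is $T$-periodic, and positive for $\varepsilon$ small. Differentiating \eqref{range} with respect to $\xi$ gives
\[
\phi''+\eta\phi'+\varepsilon\,\partial_{\theta}F(t,\theta(t))\,\phi=\partial_{\xi}B .
\]
We conclude by Lemma~\ref{floquet} and the principle of linearized stability.
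\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{th3}]
Suppose that $0<\eta\leq(1-\delta)\eta^{*}(\varepsilon)$, so that $\eta=O(\varepsilon^{q})$. By Lemma~\ref{lead}, after division by $2^{1-q}|M_{p,q}|\varepsilon^{q}$ equation \eqref{reduced} reads
\[
\sin(q\xi+\arg M_{p,q})+O(\varepsilon)=\pm\frac{\eta}{\eta^{*}(\varepsilon)},
\]
with the error small in $\mathcal{C}^{1}$. For $\varepsilon$ small this has exactly two roots modulo $2\pi/q$, at which $\partial_{\xi}B$ is nonzero with opposite signs. Lemmas~\ref{LS} and~\ref{stab} give $(i)$.

Conversely, suppose that a solution of type $(p,q)$ exists. By \eqref{mean}, $\eta=O(\varepsilon)$, so that $\eta\leq\rho$ for $\varepsilon$ small. Lemmas~\ref{LS} and~\ref{lead} then yield
\[
\eta\bigl(|\nu-\omega|-C\varepsilon\bigr)\leq2^{1-q}|M_{p,q}|\varepsilon^{q}+C\varepsilon^{q+1},
\]
with $C$ independent of $\varepsilon$ and $\eta$. This proves $(ii)$.
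\end{proof}

\section{Asymptotic analysis for $b\to\infty$}\label{s4}

In this section we prove the remaining assertion of Theorem~\ref{th1}.

\begin{theorem}\label{th4}
If $p\neq0$, then $M_{p,q}$ has finitely many zeros in $\mathopen{]}0,1\mathclose{[}$.
\end{theorem}

We begin with the analytic continuation. The domain
\[
\Omega:=\mathbb{C}\setminus\{2\pi j+iy\colon j\in\mathbb{Z},\ y\geq0\}
\]
is simply connected and invariant under $s\mapsto s+2\pi$. For $s\in\Omega$ and $b\in\mathbb{C}$, let
\begin{equation}\label{tauh}
\tau(s):=s-\sin s+ib(1-\cos s),\qquad h(s):=\frac{\exp(i\omega\tau(s))}{(1-\cos s)^{2}}.
\end{equation}
We have $\tau(s+2\pi)=\tau(s)+2\pi$, and $h$ is holomorphic in $\Omega$ with multiplier $\lambda$. For $1\leq k\leq q-1$, we use \eqref{primitive} to define holomorphic functions $\mathcal{U}_{k},\mathcal{V}_{k}$ on $\Omega$, with multiplier $\lambda^{k}$, by
\begin{equation}\label{sysU}
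\mathcal{V}_{k}'=-h\,\mathcal{Y}_{k-1},\qquad \mathcal{U}_{k}'=\tau'\,\mathcal{V}_{k},
\end{equation}
where the $\mathcal{Y}_{k}$ are obtained from the $\mathcal{U}_{k}$ as in \eqref{defY}. All these functions are entire in $b$. Since $h\mathcal{Y}_{q-1}$ is $2\pi$-periodic, the integral
\begin{equation}\label{defN}
N(b):=\frac{1}{2\pi}\int_{\Gamma}h(s)\mathcal{Y}_{q-1}(s)\,ds
\end{equation}
is the same for every path $\Gamma$ in $\Omega$ from a point $s$ to $s+2\pi$. It defines an entire function of $b$.

\begin{lemma}\label{entire}
For $e\in\mathopen{]}0,1\mathclose{[}$, it holds that $M_{p,q}(e)=\kappa(e)^{q}N(\sqrt{1-e^{2}})$, with $\kappa(e)>0$.
\end{lemma}

\begin{proof}
Let $b=\sqrt{1-e^{2}}$, and let $\gamma>0$ satisfy $\cosh\gamma=1/e$, so that $\sinh\gamma=b/e$. Write the real eccentric anomaly as $E=s+i\gamma$. Then $s$ runs over the line $\operatorname{Im}s=-\gamma$, which lies in $\Omega$, and
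\[
e\sin E=\sin s+ib\cos s,\qquad e\cos E=\cos s-ib\sin s .
\]
Substituting in \eqref{kepler}, we find
\[
t=\tau(s)+i(\gamma-b),\qquad r\exp(if)=e(\cos s-1).
\]
Since $w\,dt=(r\exp(if))^{-2}\,dE$, it follows that
\[
dt=\tau'(s)\,ds,\qquad g(t)\,dt=\kappa\,h(s)\,ds,\qquad\kappa:=\frac{\exp(\omega(b-\gamma))}{e^{2}}.
\]
Comparing \eqref{defU} with \eqref{sysU}, uniqueness gives $U_{k}(t)=\kappa^{k}\mathcal{U}_{k}(s)$ and $Y_{k}(t)=\kappa^{k}\mathcal{Y}_{k}(s)$ for $k<q$. The formula follows.
\end{proof}

It is therefore enough to show that $N\not\equiv0$. From now on $\omega\neq0$, and $R$ is a large positive parameter. We choose $b$ by setting
\begin{equation}\label{path}
\omega b=\Lambda:=iR-\tfrac34\log R .
\end{equation}
Hence $|b|\sim R/|\omega|$, $|\exp(-2\Lambda)|=R^{3/2}$, and
\begin{equation}\label{hLambda}
h(s)=\frac{\exp(i\omega(s-\sin s))}{(1-\cos s)^{2}}\,\exp\bigl(-\Lambda(1-\cos s)\bigr).
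\end{equation}
As path of integration we take
\[
\Gamma\colon\quad s=\sigma-i\sin\sigma-iR^{-1/2},\qquad\sigma\in\mathopen{[}-\pi/2,3\pi/2\mathclose{]}.
\]
It meets the lines $\operatorname{Re}s\in2\pi\mathbb{Z}$ only at $-iR^{-1/2}$, so it lies in $\Omega$. We split it into the arc $\Gamma_{0}$, where $\sigma\leq\pi/2$, followed by the arc $\Gamma_{1}$, where $\sigma\geq\pi/2$. We use the rescaled coordinate
\[
y:=\sqrt{R}\,\sigma\ \text{ on $\Gamma_{0}$},\qquad y:=\sqrt{R}\,(\sigma-\pi)\ \text{ on $\Gamma_{1}$}.
\]
Below, $C$ denotes positive constants depending only on $p$ and $q$.

\begin{lemma}\label{bounds}
For $R$ large, the following estimates hold:
\begin{align*}
|h\,ds|&\leq CR^{3/2}\exp(-y^{2}/10)\,dy, & |\tau|&\leq C(1+y^{2}), &&\text{on $\Gamma_{0}$},\\
|h\,ds|&\leq CR\exp(-y^{2}/10)\,dy, & |\tau-2ib|&\leq C(1+y^{2}), &&\text{on $\Gamma_{1}$}.
\end{align*}
Moreover, setting $I_{j}:=\int_{\Gamma_{j}}h\,ds$, both $R^{-3/2}|I_{0}|$ and $R^{-1}|I_{1}|$ have finite positive limits as $R\to+\infty$.
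\end{lemma}

\begin{proof}
Along $\Gamma$, using $\sin^{2}\sigma\geq4y^{2}/(\pi^{2}R)$, we have
\begin{align*}
\operatorname{Re}(iR\cos s)&=-R\sin\sigma\,\sinh(\sin\sigma+R^{-1/2})\\
&\leq-R\sin^{2}\sigma+C\sqrt{R}\,|\sin\sigma|\leq C-\tfrac12R\sin^{2}\sigma\leq C-y^{2}/5 .
\end{align*}
On $\Gamma_{0}$, the quantity $|1-\cos s|$ is comparable to $|s|^{2}$, hence to $(1+y^{2})/R$. On $\Gamma_{1}$, it is bounded away from zero, while $|1+\cos s|\leq C(1+y^{2})/R$. The bounds for $\tau$ follow at once.

On $\Gamma_{1}$ we write the last factor of \eqref{hLambda} as $\exp(-2\Lambda)\exp(\Lambda(1+\cos s))$. The real part of $\Lambda$ then changes the variable exponent, on either arc, by at most $C(1+y^{2})R^{-1}\log R$. This is absorbed by the term $-y^{2}/5$. Since $|ds|\leq CR^{-1/2}dy$, the bounds for $h\,ds$ follow.

To compute the limits we use dominated convergence. On $\Gamma_{0}$, for fixed $y$, we have $\sqrt{R}\,s\to\zeta=(1-i)y-i$ and $\Lambda(1-\cos s)\to i\zeta^{2}/2$. Integrating by parts twice along the line described by $\zeta$, and then translating this line to the origin, we get
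\[
R^{-3/2}I_{0}\to4\int\zeta^{-4}\exp(-i\zeta^{2}/2)\,d\zeta=-\frac43\int\exp(-i\zeta^{2}/2)\,d\zeta=-\frac43(1-i)\sqrt{\pi}.
\]
On $\Gamma_{1}$ we have $\sqrt{R}\,(s-\pi)\to\zeta=(1+i)y-i$, so that
\[
R^{1/2}\exp(2\Lambda)I_{1}\to\frac{\exp(i\pi\omega)}{4}\int\exp(i\zeta^{2}/2)\,d\zeta=\frac{\exp(i\pi\omega)}{4}(1+i)\sqrt{\pi}.
\]
As $|\exp(2\Lambda)|=R^{-3/2}$, the lemma is proved.
\end{proof}

The next lemma is the core of the argument.

\begin{lemma}\label{stars}
Let $q\geq2$. With $b$ given by \eqref{path}, as $R\to+\infty$,
\[
N(b)=\frac{q}{2\pi(q-1)!}\,I_{1}\Bigl(\frac{2ib\lambda}{1-\lambda}\,I_{0}\Bigr)^{q-1}\bigl(1+O(R^{-1/2})\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{trees}, $2\pi(q-1)!\,N(b)$ is a finite sum, over the trees with vertices $0,\ldots,q-1$, of integrals over $\Gamma^{q}$. Each vertex carries a factor $h(s)\,ds$. Each edge carries one of the kernels $G_{k}(s,s')$ of \eqref{green}, with $1\leq k\leq q-1$. We split every integral into $2^{q}$ terms, according to whether each variable lies in $\Gamma_{0}$ or in $\Gamma_{1}$.

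Let $y,y'$ be the rescaled coordinates of $s,s'$, and put $\Pi:=(1+y^{2})(1+y'^{2})$. By \eqref{green} and Lemma~\ref{bounds}, we have $|G_{k}(s,s')|\leq C\Pi$ if $s$ and $s'$ lie on the same arc. If instead $s\in\Gamma_{1}$ and $s'\in\Gamma_{0}$, then
\begin{equation}\label{cross}
G_{k}(s,s')=G_{q-k}(s',s)=\frac{2ib\lambda^{k}}{1-\lambda^{k}}+O(\Pi).
\end{equation}
The polynomial factors $\Pi$ are harmless against the Gaussian bounds of Lemma~\ref{bounds}. Consequently, a term with $j$ vertices in $\Gamma_{1}$ and $l$ edges joining the two arcs has modulus at most
\[
CR^{\frac32(q-j)+j+l}=CR^{\frac32q+l-\frac{j}{2}}.
\]

We claim that $l-j/2\leq q-2$, unless $j=1$ and $l=q-1$. Indeed, if $j=0$ then $l=0$. If $j\geq2$, we use $l\leq q-1$. If $j=1$ and $l\leq q-2$, the claim is clear. Hence all these terms are $O(R^{\frac52q-2})$.

There remain the terms with $j=1$ and $l=q-1$. In each of them the tree is the star centered at the only vertex lying in $\Gamma_{1}$, so there are exactly $q$ such terms. Let $s$ be the variable of the center and $s'$ that of a leaf. The edge between them carries $G_{1}(s,s')$ if the leaf is not the root, and $G_{q-1}(s',s)=G_{1}(s,s')$ if it is. By \eqref{cross}, each of the $q$ terms equals
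\[
I_{1}\Bigl(\frac{2ib\lambda}{1-\lambda}\,I_{0}\Bigr)^{q-1}+O(R^{\frac52q-\frac52}).
\]
By Lemma~\ref{bounds}, the main term has modulus comparable to $R^{\frac52q-\frac32}$. This gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4} and Theorem~\ref{th1}]
For $R$ large, $N(b)\neq0$ along \eqref{path}. This follows from Lemma~\ref{stars} if $q\geq2$, and from $2\pi N=I_{0}+I_{1}$ and Lemma~\ref{bounds} if $q=1$. The entire function $N$ is thus nonzero, and so it has finitely many zeros in $\mathopen{[}0,1\mathclose{]}$. Lemma~\ref{entire} gives Theorem~\ref{th4}. Together with Theorem~\ref{th3}, this proves Theorem~\ref{th1}.
\end{proof}

\begin{remark}
The assumption $p\neq0$ cannot be dropped. If $\omega=0$, then $h=(1-\cos s)^{-2}$ tends to zero as $\operatorname{Im}s\to-\infty$. Moving $\Gamma$ downwards, we see that $M_{0,1}\equiv0$.
$\hfill\lhd$
\end{remark}

\section{Resonant solutions for arbitrary $\varepsilon$}\label{s5}

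Here $e\in\mathopen{]}0,1\mathclose{[}$ and $(p,q)$ are arbitrary. On the set of $\theta\in H^{1}(0,T)$ with $\theta(T)=\theta(0)+2\pi p$, we consider the action
\[
\mathcal{A}_{\varepsilon}(\theta):=\int_{0}^{T}\Bigl(\frac12(\theta')^{2}+\varepsilon\,\frac{1+\cos(\theta-2f)}{r^{3}}\Bigr)dt .
\]
Its critical points are the solutions of type $(p,q)$ for $\eta=0$. The function
\[
m(\xi,\varepsilon):=\min\{\mathcal{A}_{\varepsilon}(\theta)\colon\theta(0)=\xi\}
\]
is continuous on $\mathbb{R}^{2}$ and $2\pi$-periodic in $\xi$. We define the closed set
\[
\mathcal{D}_{*}:=\{\varepsilon\in\mathbb{R}\colon m(\cdot,\varepsilon)\text{ is constant}\},
\]
and we let $\mathcal{D}:=\mathcal{D}_{*}\cap\mathopen{[}0,+\infty\mathclose{[}$. We start with two standard properties of minimizers.

\begin{lemma}\label{minimizers}
Let $\theta_{*}$ be a global minimizer of $\mathcal{A}_{\varepsilon_{*}}$, and let $\xi_{*}=\theta_{*}(0)$. Then no other global minimizer takes the value $\xi_{*}$ at $t=0$. Moreover, for $(\xi,\varepsilon,\eta)$ near $(\xi_{*},\varepsilon_{*},0)$, equation \eqref{main} has a unique solution $\Theta(t;\xi,\varepsilon,\eta)$, $\mathcal{C}^{1}$-close to $\theta_{*}$ on $\mathopen{[}0,T\mathclose{]}$, such that $\Theta(0)=\xi$ and $\Theta(T)=\xi+2\pi p$. It is real-analytic in the parameters.
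\end{lemma}

\begin{proof}
If $\theta_{1}$ is another global minimizer, then
\[
\mathcal{A}_{\varepsilon_{*}}(\max\{\theta_{*},\theta_{1}\})+\mathcal{A}_{\varepsilon_{*}}(\min\{\theta_{*},\theta_{1}\})=\mathcal{A}_{\varepsilon_{*}}(\theta_{*})+\mathcal{A}_{\varepsilon_{*}}(\theta_{1}).
\]
Hence $\max\{\theta_{*},\theta_{1}\}$ is a global minimizer too, and extends to a smooth solution on $\mathbb{R}$. If $\theta_{1}(0)=\xi_{*}$, this forces $\theta_{1}'(0)=\theta_{*}'(0)$, so that $\theta_{1}=\theta_{*}$.

Next, let $v$ solve the equation linearized along $\theta_{*}$, with $v(0)=v(T)=0$. The second variation at $\theta_{*}$ is non-negative on $T$-periodic functions and vanishes at $|v|$. Therefore the periodic extension of $|v|$ is a smooth solution of the linearized equation. It has a double zero, so $v\equiv0$. The second assertion now follows from the implicit function theorem, applied to the initial velocity.
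\end{proof}

The eccentricity enters through the following lemma, which uses the Modica--Mortola inequality \cite{MoMo}.

\begin{lemma}\label{large}
The set $\mathcal{D}$ is bounded.
\end{lemma}

\begin{proof}
Write $\theta=2f+\psi$ and $n:=p-2q$, so that $\psi(T)-\psi(0)=2\pi n$. Let $\Psi$ be a primitive of $2|\cos(\psi/2)|$; it increases by $8$ over each period. Put $c_{0}:=(1+e)^{-3/2}$ and $c_{1}:=r(\pi/2)^{-3/2}>c_{0}$.

Given $\delta>0$, there is a Lipschitz function $\chi$, equal to $\pi$ near $-\infty$ and to $\pi+2\pi n$ near $+\infty$, such that
\[
\int_{\mathbb{R}}\Bigl(\frac12(\chi')^{2}+c_{0}^{2}(1+\cos\chi)\Bigr)\leq8|n|c_{0}+\delta .
\]
It is obtained by joining $|n|$ truncated separatrices of the pendulum. Testing with $\psi(t)=\chi(\sqrt{\varepsilon}\,(t-\pi))$, we get
\begin{equation}\label{upper}
\limsup_{\varepsilon\to+\infty}\varepsilon^{-1/2}\min\mathcal{A}_{\varepsilon}\leq8|n|c_{0}.
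\end{equation}

Suppose now that $\varepsilon\to+\infty$ in $\mathcal{D}$. Then there are global minimizers with $\psi(0)=\theta(0)=0$. By \eqref{upper}, $\|\psi'\|_{L^{2}}=O(\varepsilon^{1/4})$. Also by \eqref{upper}, $|\psi|$ must reach $\pi/2$ in $\mathopen{[}0,\pi/2\mathclose{]}$, since otherwise the action would be at least a positive multiple of $\varepsilon$. Thus the variation of $\Psi(\psi)$ is at least $2\sqrt2$ on $\mathopen{[}0,\pi/2\mathclose{]}$ and at least $8|n|$ on $\mathopen{[}0,T\mathclose{]}$. It follows that
\begin{align*}
\mathcal{A}_{\varepsilon}(\theta)&\geq\int_{0}^{T}\Bigl(\frac12(\psi')^{2}+\frac{2\varepsilon}{r^{3}}\cos^{2}\frac{\psi}{2}\Bigr)dt-O(\varepsilon^{1/4})\\
&\geq\sqrt{\varepsilon}\int_{0}^{T}r^{-3/2}\,|(\Psi(\psi))'|\,dt-O(\varepsilon^{1/4})\\
&\geq\sqrt{\varepsilon}\,\bigl(8|n|c_{0}+2\sqrt2\,(c_{1}-c_{0})\bigr)-O(\varepsilon^{1/4}).
\end{align*}
This contradicts \eqref{upper}.
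\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
We proceed in two steps.

\smallskip\noindent
\textit{The set $\mathcal{D}$ is finite.} Let $\varepsilon_{*}$ be an accumulation point of $\mathcal{D}_{*}$, and let $\xi_{*}\in\mathbb{R}$. Since $\varepsilon_{*}\in\mathcal{D}_{*}$, Lemma~\ref{minimizers} shows that $m(\xi_{*},\varepsilon_{*})$ is attained at a single function $\theta_{*}$, which is a global minimizer. For $(\xi,\varepsilon)$ near $(\xi_{*},\varepsilon_{*})$, the functions attaining $m(\xi,\varepsilon)$ solve \eqref{main} with $\eta=0$ and are bounded in $\mathcal{C}^{2}$. By compactness they are $\mathcal{C}^{1}$-close to $\theta_{*}$, and so they coincide with $\Theta(\cdot\,;\xi,\varepsilon,0)$.

By periodicity in $\xi$, the function $m$ is thus real-analytic on $\mathbb{R}\times J$, for an open interval $J\ni\varepsilon_{*}$. For every $\xi$, the zeros of $\partial_{\xi}m(\xi,\cdot)$ accumulate at $\varepsilon_{*}$. Hence $J\subseteq\mathcal{D}_{*}$. The set of accumulation points of $\mathcal{D}_{*}$ is therefore both open and closed. By Lemma~\ref{large} it is empty, and $\mathcal{D}$ is finite.

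\smallskip\noindent
\textit{Persistence.} Let $\varepsilon>0$ with $\varepsilon\notin\mathcal{D}$. The minimum points of $m(\cdot,\varepsilon)$ form a nonempty closed proper subset of $\mathbb{R}$. Let $\xi_{*}$ be a boundary point of this set, and apply Lemma~\ref{minimizers} to the corresponding minimizer. The analytic function $\xi\mapsto\mathcal{A}_{\varepsilon}(\Theta(\cdot\,;\xi,\varepsilon,0))$ is bounded below by $m(\xi,\varepsilon)$, with equality at $\xi_{*}$. So it has a minimum at $\xi_{*}$ and is not constant. Its derivative is $D(\xi,0)$, where
\[
D(\xi,\eta):=\Theta'(T;\xi,\varepsilon,\eta)-\Theta'(0;\xi,\varepsilon,\eta).
\]
Thus $D(\cdot,0)$ changes sign at $\xi_{*}$, and $D(\cdot,\eta)$ has a zero for every small $\eta$. The corresponding $\Theta$ extends to a solution of type $(p,q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
It suffices to consider a single $\omega=p/q\neq\nu$. If $B(\cdot,\varepsilon,0)\equiv0$ for some $\varepsilon\in\mathopen{]}0,\rho\mathclose{]}$, then the critical points of $\mathcal{A}_{\varepsilon}$ are exactly the functions $\xi+\omega t+u(t;\xi,\varepsilon,0)$, with $\xi\in\mathbb{R}$. By \eqref{W} they all have the same action, and their initial values cover $\mathbb{R}$. Hence $\varepsilon\in\mathcal{D}$. Therefore, for all small $\varepsilon>0$, the function $B(\cdot,\varepsilon,0)$ is not identically zero. Having zero mean, it takes both signs.

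Since $B$ and $\partial_{\eta}B$ are $O(\varepsilon)$, for $\varepsilon$ small equation \eqref{reduced} is equivalent, for $|\eta|\leq\rho$, to $\eta=H(\xi)$. The function $H$ is analytic and periodic, and it has the sign of $B(\xi,\varepsilon,0)/(\nu-\omega)$. So it takes both signs and has finitely many critical values. Every small $\eta>0$ is then a regular value of $H$, attained with derivatives of both signs. At such points
\[
\partial_{\xi}B=(\nu-\omega-\partial_{\eta}B)\,H',
\]
and so $\partial_{\xi}B>0$ at one of them. Lemma~\ref{stab} concludes the proof.
\end{proof}

\begin{remark}
Our arguments do not locate the zeros of $M_{p,q}$, and they do not decide whether $\mathcal{D}$ contains any positive number. The constants $\varepsilon_{0}$ and $\eta_{0}$ are not uniform with respect to $(p,q)$.
$\hfill\lhd$
\end{remark}

\appendix
\section{A tree formula}

Expansions of this kind are customary in perturbation theory (cf.~\cite{GeBaDe}). We derive the version used above, whose kernels are defined on a complex path.

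Let $\Gamma$ be a simple smooth path in $\Omega$ from a point to its translate by $2\pi$. For $1\leq k\leq q-1$ and $s,s'\in\Gamma$, set $\mu:=\lambda^{k}$ and
\begin{equation}\label{green}
G_{k}(s,s'):=-\frac{2\pi\mu}{(1-\mu)^{2}}+\frac{\tau(s)-\tau(s')}{1-\mu}\cdot
\begin{cases}
1,&\text{if $s$ precedes $s'$ on $\Gamma$,}\\
\mu,&\text{otherwise.}
\end{cases}
\end{equation}
Since $\lambda^{q-k}=1/\mu$, we have $G_{q-k}(s',s)=G_{k}(s,s')$.

For a tree on the vertices $0,\ldots,k$, rooted at $0$, we denote by $\hat v$ the parent of a vertex $v\neq0$. We denote by $n(v)$ the number of descendants of $v$, including $v$ itself.

\begin{lemma}\label{trees}
With the sum taken over all trees on the vertices $0,\ldots,q-1$, it holds that
\[
2\pi(q-1)!\,N(b)=\sum\int_{\Gamma^{q}}\prod_{v=1}^{q-1}G_{n(v)}(s_{\hat v},s_{v})\prod_{v=0}^{q-1}h(s_{v})\,ds_{v}.
\]
\end{lemma}

\begin{proof}
We first claim that
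\begin{equation}\label{greenformula}
\mathcal{U}_{k}(s)=\int_{\Gamma}G_{k}(s,s')\,h(s')\mathcal{Y}_{k-1}(s')\,ds',\quad\text{for $s\in\Gamma$.}
\end{equation}
Indeed, $G_{k}(\cdot,s')$ is continuous and piecewise affine in $\tau(s)$, and its slope jumps by $-1$ at $s'$. Its value and its slope at the end of $\Gamma$ are $\mu$ times those at the beginning. Hence the right-hand side of \eqref{greenformula} gives a solution of \eqref{sysU} along $\Gamma$ with the same boundary conditions as $(\mathcal{U}_{k},\mathcal{V}_{k})$. Such a solution is unique, because $\mu\neq1$.

Now, by \eqref{defY}, $k!\,\mathcal{Y}_{k}$ is the sum, over the partitions of $\{1,\ldots,k\}$ into blocks $P$, of the products $\prod_{P}|P|!\,\mathcal{U}_{|P|}$. Moreover, by \eqref{greenformula},
\[
n!\,\mathcal{U}_{n}(s)=n\int_{\Gamma}G_{n}(s,s')\,h(s')\,(n-1)!\,\mathcal{Y}_{n-1}(s')\,ds' .
\]
We read the factor $n$ as the choice, in a block of size $n$, of the vertex to be joined to the root. By induction on $k\leq q-1$, we obtain
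\[
k!\,\mathcal{Y}_{k}(s_{0})=\sum\int_{\Gamma^{k}}\prod_{v=1}^{k}G_{n(v)}(s_{\hat v},s_{v})\,h(s_{v})\,ds_{v},
\]
where the sum is over the trees on $0,\ldots,k$. Inserting the case $k=q-1$ in \eqref{defN} gives the result.
\end{proof}

\section{A stability criterion}

The link between stability and the sign of the reduced derivative is classical (compare with \cite{Or}). We include a direct proof.

\begin{lemma}\label{floquet}
Let $\eta>0$, and let $a$ be continuous and $T$-periodic, with $\|a\|_{\infty}<\pi^{2}/T^{2}$. Suppose that a positive $T$-periodic function $\phi$ satisfies $\phi''+\eta\phi'+a(t)\phi=c$ for a constant $c$. If $c>0$, both Floquet multipliers of
\begin{equation}\label{hill}
y''+\eta y'+a(t)y=0
\end{equation}
have modulus less than $1$. If $c<0$, one of them is greater than $1$.
\end{lemma}

\begin{proof}
The substitution $y=\phi v$ preserves the multipliers and gives
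\begin{equation}\label{selfadj}
(Pv')'=-c\exp(\eta t)\,\phi\,v,\qquad P:=\exp(\eta t)\,\phi^{2}.
\end{equation}
If $c<0$, nonzero non-negative initial data $(v(0),v'(0))$ give $v,v'>0$ for $t>0$. The monodromy matrix thus has positive entries, and its first diagonal entry exceeds $1$. So does its Perron eigenvalue.

Let $c>0$. The product of the multipliers is $\exp(-\eta T)<1$, which settles the case of non-real multipliers. Let $\mu$ be a real multiplier, with real Floquet solution $y$. If $y(t_{0})=0$, then also $y(t_{0}+T)=0$. Multiplying \eqref{hill} by $y$ and integrating between these zeros gives $\int(y')^{2}=\int ay^{2}$, against Poincar\'{e}'s inequality. We may therefore assume that $v=y/\phi>0$, and so $\mu>0$.

If $\mu\geq1$, then $v(T)\geq v(0)$, and $v'(t_{0})\geq0$ for some $t_{0}$. It follows that
\[
(Pv')(t_{0}+T)=\mu\exp(\eta T)\,(Pv')(t_{0})\geq(Pv')(t_{0}).
\]
This is impossible, since $Pv'$ is strictly decreasing by \eqref{selfadj}.
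\end{proof}

\end{document}
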